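\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\backslash}
\newcommand{\lk}{\operatorname{lk}}

\title{When topological rigidity holds for quotients of a two-dimensional Davis complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

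\begin{document}

\begin{abstract}
Stark asked for which sets of Coxeter groups the finite covers of the Davis orbicomplexes are determined by their fundamental groups. For one-ended, two-dimensional right-angled Coxeter groups, we prove that this happens exactly when every isomorphism between finite-index subgroups is induced by a homeomorphism. Among defining graphs with no subdivided $K_4$, only cycles and $3$-convex generalized $\Theta$-graphs are rigid. Among $3$-convex graphs, we characterize rigidity and show that it is decidable. We also show that rigidity fails in every commensurability class of these groups except those of surface groups.
\end{abstract}

\maketitle

\section{Introduction}

Topological rigidity comes in two strengths. One may ask that spaces with isomorphic fundamental groups be homeomorphic, or that every isomorphism be induced by a homeomorphism. Lafont \cite{lafont} proved the stronger statement for \emph{simple, thick, two-dimensional hyperbolic P-manifolds}. These are unions of compact hyperbolic surfaces glued along boundary circles, at least three to a circle. His theorem underlies the commensurability classifications in \cite{cp} and \cite{dst}. Here we start from the weaker statement.

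\begin{definition}
A class of orbicomplexes is \emph{topologically rigid} if any two members with isomorphic fundamental groups are homeomorphic.
\end{definition}

Let $W_\G$ be the right-angled Coxeter group of a finite simplicial graph $\G$, and let $\Sigma_\G$ be its Davis complex. The finite covers of the \emph{Davis orbicomplex} $\cD_\G=W_\G\bs\Sigma_\G$ are the quotients $H\bs\Sigma_\G$ by finite-index subgroups $H$. Stark \cite{stark} found a one-ended group for which these covers are not topologically rigid, and asked for which sets of Coxeter groups they are. The graph in that example is a cycle of generalized $\Theta$-graphs. Wu \cite{wu} extended the example to the \emph{strongly repetitive} cycles, in which the Euler characteristic vector of one $\Theta$-graph is an integer multiple of that of another, and left open the case of rational multiples. Wu also treated certain pairs of such graphs and found infinite rigid subfamilies of covers.

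We call $\G$ \emph{admissible} if it is triangle-free and $W_\G$ is one-ended. For a set $\cW$ of admissible graphs, let $\cX(\cW)$ be the class of finite covers of the orbicomplexes $\cD_\G$ with $\G\in\cW$. We call $\G$ \emph{rigid} if $\cX(\{\G\})$ is topologically rigid. An isomorphism $\phi$ between finite-index subgroups of $W_\G$ and $W_{\G'}$ is \emph{geometric} if there is a $\phi$-equivariant homeomorphism $\Sigma_\G\to\Sigma_{\G'}$. Our first theorem answers Stark's question for admissible graphs by showing that the two strengths of rigidity coincide.

\begin{thm}\label{thm:criterion}
For any set $\cW$ of admissible graphs, the following are equivalent.
\begin{enumerate}
\item The class $\cX(\cW)$ is topologically rigid.
\item The covers in $\cX(\cW)$ with torsion-free fundamental group form a topologically rigid class.
\item For all $\G,\G'\in\cW$, every isomorphism between finite-index subgroups of $W_\G$ and $W_{\G'}$ is geometric.
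\end{enumerate}
\end{thm}

We make the answer explicit for two classes of graphs, both of which contain Stark's example. A vertex is \emph{essential} if it has valence at least three. A \emph{branch} is a path whose ends are essential and whose interior vertices are not. Let $\bG$ be the simplicial graph on the essential vertices in which two vertices are adjacent if a branch joins them. An admissible graph is a \emph{generalized $\Theta$-graph} if it has exactly two essential vertices, and is \emph{$3$-convex} if distinct essential vertices are at distance at least three.

\begin{thm}\label{thm:K4}
Let $\cW$ be a set of admissible graphs that contain no subdivided $K_4$. Then $\cX(\cW)$ is topologically rigid if and only if each graph in $\cW$ is a cycle or a $3$-convex generalized $\Theta$-graph.

If $\G\in\cW$ has at least three essential vertices, there is $\epsilon>0$ with the following property. For every large multiple $n$ of $2^{|V\G|}$, the orbicomplex $\cD_\G$ has at least $n^{\epsilon n}$ pairwise non-homeomorphic covers of degree $n$ with the same torsion-free fundamental group.
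\end{thm}

In particular, no admissible cycle of three or more generalized $\Theta$-graphs is rigid, which settles the case left open by Wu. The bound is optimal up to the value of $\epsilon$, since there are at most $(n!)^{|V\G|}$ covers of degree $n$. The positive half of the theorem is essentially known \cite{lafont,cp,dst}.

A graph is \emph{$3$-connected} if it has at least four vertices and stays connected when any two are deleted. Hidden symmetries are introduced in Definition~\ref{def:hidden}; they are symmetries of a pattern of lines in a tree that do not come from the tree.

\begin{thm}\label{thm:3convex}
Let $\G$ be admissible and $3$-convex, with at least three essential vertices. Then $\G$ is rigid if and only if $\bG$ is $3$-connected and $\G$ has no hidden symmetry. This condition is decidable. If $\bG$ is $3$-connected, it holds whenever the vector of branch lengths avoids finitely many affine hyperplanes, which depend only on the homeomorphism type of $\G$.
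\end{thm}

One might hope that rigidity fails only because of splittings over two-ended subgroups. The next theorem, applied to the Petersen graph for instance, shows that this is not so.

\begin{thm}\label{thm:comm}
If $\G$ is admissible and not a cycle, there is an admissible graph $\G'$ that is not rigid and such that $W_{\G'}$ is a subgroup of index at most four in $W_\G$.
\end{thm}

Section~\ref{sec:davis} describes the structure of the Davis complex, and Section~\ref{sec:covers} gives three constructions of non-homeomorphic covers. Theorems~\ref{thm:criterion} and~\ref{thm:comm} are proved in Section~\ref{sec:criterion}. The difficulty there is that rigidity supplies homeomorphisms which need bear no relation to a given isomorphism. We recover the relation from cyclic covers of large prime degree. Theorem~\ref{thm:3convex} is proved in Section~\ref{sec:3convex}.

We do not treat Coxeter groups that are of higher dimension or are not right-angled. We also leave open whether the criterion is effective in general.

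\begin{question}
Is there an algorithm that decides whether an arbitrary admissible graph is rigid?
\end{question}

\section{The Davis complex}\label{sec:davis}

Let $\G$ be admissible, with vertex set $V$ and set of essential vertices $\Lambda$. Write $W=W_\G$ and $\Sigma=\Sigma_\G$. By \cite[Theorem 8.7.2]{davis}, $\G$ is connected and is not separated by a vertex or a closed edge. Primes denote the same objects for a second graph $\G'$. Given an isomorphism between finite-index subgroups of $W$ and $W'$, we identify the two subgroups, so that one group $H$ acts on both $\Sigma$ and $\Sigma'$. We write $H_C$ for the stabilizer of $C$ in $H$.

The complex $\Sigma$ is the Cayley graph of $W$, with edges labeled by $V$, together with a square for each commutation relation. A subset $J\subset V$ determines a subgroup $W_J$, a convex subcomplex $\Sigma_J$, and a retraction $\rho_J\colon W\to W_J$ that kills $V-J$. If $s$ and $t$ are not adjacent, we call the translates of $\Sigma_{\{s,t\}}$ \emph{$\{s,t\}$-lines}, and their images in finite quotients \emph{$\{s,t\}$-cycles}.

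A \emph{torsion-free cover} is a quotient of $\Sigma$ by a torsion-free subgroup of finite index. Equivalently, it is a finite connected square complex with edges labeled by $V$, in which opposite sides of a square have the same label and the labels identify each vertex link with $\G$. The basic example is $P=[W,W]\bs\Sigma$, a subcomplex of a cube with vertex set $\Z_2^V$. We write $s$ also for the basis vector of $s\in V$, and $P_J$ for the subcomplex of $P$ on $\Z_2^J$.

\begin{construction}[Cores and sheets]\label{con:sheets}
Suppose $\G$ is not a cycle. Let $m_\beta$ be the number of interior vertices of a branch $\beta$, and call $\beta$ \emph{long} if $m_\beta\geq1$. By admissibility, the ends $a,b$ of a long branch are distinct and non-adjacent.

A \emph{core} is a translate of $\Sigma_\Lambda$. A \emph{sheet} of type $\beta$ is a translate of $\Sigma_\beta$, where $\beta$ is long. It is a simply connected surface bounded by $\{a,b\}$-lines. If $m_\beta=1$, it is a Euclidean \emph{strip}. If $m_\beta\geq2$, we call it \emph{hyperbolic}. In that case $W_\beta$ is generated by the reflections in all but one side of a right-angled hyperbolic $(m_\beta+3)$-gon, so the sheet is equivariantly homeomorphic to a convex subset of $\mathbb H^2$ bounded by disjoint geodesics.

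The cores and sheets are the vertices of the Bass--Serre tree $\cT$ for the splitting of $W$ into $W_\Lambda$ and the groups $W_\beta$. A core and a sheet are adjacent in $\cT$ when they meet, and then they meet in one boundary line. In a torsion-free subgroup of finite index, the stabilizers of edges of $\cT$ are infinite cyclic. We also call the images of cores and sheets in a torsion-free cover cores and sheets.
\end{construction}

The \emph{singular set} of a torsion-free cover is the set of points at which it is not a surface. It is the union of the closed edges with essential labels, so it is a regular graph of valence $|\Lambda|$, or is empty if $\G$ is a cycle. Its complementary components are the open squares of the cores and the interiors of the sheets, and the latter are not discs. Hence a homeomorphism between torsion-free covers preserves $|\Lambda|$ and takes sheets to sheets. If $|\Lambda|\geq3$, it also induces an isomorphism of singular graphs and cubical isomorphisms of cores. The same holds for homeomorphisms $\Sigma\to\Sigma'$ that are equivariant for a finite-index subgroup.

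\begin{definition}
A long branch \emph{slides} if some vertex outside it is adjacent to both of its ends.
\end{definition}

\begin{lemma}\label{lem:parallel}
Suppose no branch slides. Let $\ell$ be a boundary line of a sheet $S$, and let $g\in W$ translate $\ell$ nontrivially. A combinatorial geodesic line translated by $g$ is either $\ell$ or, when $S$ is a strip, the other side of $S$. If $S$ is a strip, no other sheet contains $\ell$.
\end{lemma}

\begin{proof}
We may assume $\ell=\Sigma_{\{a,b\}}$. A second line translated by $g$ crosses the same hyperplanes as $\ell$. It crosses them in the same order, since they are disjoint. It is therefore $v\ell$, where $v$ is its vertex between the hyperplanes dual to the edges $\{1,a\}$ and $\{1,b\}$. Then $v\in W_{\lk(a)}\cap W_{\lk(b)}=W_{\lk(a)\cap\lk(b)}$. Since no branch slides, this group is trivial unless $S$ is a strip, in which case it is generated by the middle vertex of the branch. In that case any other long branch from $a$ to $b$ would slide.
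\end{proof}

We use Macbeath's theorem \cite{macbeath}: every isomorphism between cocompact discrete groups of isometries of $\mathbb H^2$, with reflections allowed, is induced by a homeomorphism of $\mathbb H^2$.

\begin{lemma}\label{lem:extend}
Suppose $\G$ and $\G'$ have at least three essential vertices and no sliding branch. Let $H$ have finite index in $W$ and $W'$, and let $C\mapsto C'$ be an $H$-equivariant bijection from the cores of $\Sigma$ to those of $\Sigma'$.
\begin{enumerate}[(a)]
\item The bijection extends to an $H$-equivariant isomorphism $\cT\to\cT'$ taking strips to strips.
\item Any $H$-equivariant family of cubical isomorphisms $F_C\colon C\to C'$ extends to an $H$-equivariant homeomorphism $\Sigma\to\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N=H\cap[W,W]\cap[W',W']$, and let $S\subset\Sigma$ be a hyperbolic sheet. The stabilizer in $N$ of each boundary line of $S$ fixes a core of $\Sigma$, and hence one of $\Sigma'$. So there is an $N_S$-equivariant map $S\to\cT'$ that sends each boundary line to a vertex and is transverse to the midpoints of edges.

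The preimage of the midpoints projects to disjoint simple closed curves in the orientable surface $N_S\bs S$. Each curve represents an element that fixes an edge of $\cT'$. This element fixes a core of $\Sigma'$, hence a core of $\Sigma$, so it is trivial or peripheral. Thus the curves cut off only discs and collars, and $N_S$ fixes a vertex $S'$ of $\cT'$. Since $N_S$ is not cyclic, $S'$ is unique and is neither a strip nor a core. By symmetry and uniqueness, $S\mapsto S'$ is an $H$-equivariant bijection of hyperbolic sheets.

By Lemma~\ref{lem:parallel}, if a nontrivial element of $N$ fixes an edge of $\cT$, its fixed subtree is a strip with its two cores, or one core with some hyperbolic sheets. So a core and a hyperbolic sheet are adjacent exactly when their stabilizers in $N$ meet nontrivially. Likewise, two distinct cores are joined by a strip exactly when their stabilizers in $N$ meet nontrivially. The same holds in $\cT'$, which proves (a).

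(b) If $S$ is adjacent to $C$, then $F_C(C\cap S)=C'\cap S'$ by Lemma~\ref{lem:parallel}. The two sides of a strip are mapped isometrically, and in the same direction because both maps commute with a translation. So they have a unique affine extension over the strip, and these extensions are equivariant.

Now let $S$ be hyperbolic, and regard $S$ and $S'$ as subsets of $\mathbb H^2$. Adjoining to $H_S$ the reflections in the boundary lines of $S$ gives a cocompact discrete group. It is the semidirect product of $H_S$ with a free product of groups of order two, indexed by the boundary lines. By (a), the identity of $H_S$ extends to an isomorphism with the corresponding group for $S'$. Macbeath's theorem gives an equivariant homeomorphism of $\mathbb H^2$. It matches the boundary lines, so it takes $S$ to $S'$. On each boundary line it is equivariantly isotopic to the given map, by linear interpolation. We may therefore correct it in a collar so that the two maps agree. Doing this for one sheet in each $H$-orbit completes the proof.
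\end{proof}

\begin{lemma}\label{lem:theta}
If each of $\G$ and $\G'$ is a cycle or a $3$-convex generalized $\Theta$-graph, then every isomorphism between finite-index subgroups of $W$ and $W'$ is geometric.
\end{lemma}

\begin{proof}
For two cycles, this is Bieberbach's or Macbeath's theorem. Two branches of a $3$-convex generalized $\Theta$-graph generate a cocompact Fuchsian subgroup of infinite index, so its group is not commensurable with that of a cycle.

For two generalized $\Theta$-graphs, let $H$ and $N$ be as in the previous proof. Lafont's theorem applies to $N\bs\Sigma$ and $N\bs\Sigma'$ and gives an $N$-equivariant isomorphism $\cT\to\cT'$. It is $H$-equivariant, because $N$ is normal in $H$ and distinct vertices have distinct stabilizers in $N$. The cores are lines, on which their stabilizers act faithfully and cocompactly. Choose an $H$-equivariant family of affine maps between them, and extend it over the sheets as in Lemma~\ref{lem:extend}(b).
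\end{proof}

\section{Most graphs without a $3$-connected $\bG$ are not rigid}\label{sec:covers}

The first two obstructions come from cutting $P$ and gluing it back differently.

\begin{construction}[Regluing]\label{con:reglue}
Let $a,b\in V$ be non-adjacent, and let $U$ be the vertex set of a component of $\G-\{a,b\}$. Let $P^+$ consist of the cells of $P$ with labels in $U\cup\{a,b\}$, and $P^-$ of those with labels in $V-U$. These subcomplexes cover $P$. They meet in the disjoint union of the cycles $v+\gamma$, where $\gamma=P_{\{a,b\}}$.

Given a label-preserving automorphism $r$ of this union, glue $P^+$ to $P^-$ by $r$ to obtain $P(r)$. We name its vertices by their coordinates in $P^-$. If $P(r)$ is connected, it is a torsion-free cover. Its homotopy type depends only on the homotopy class of $r$ as a map into $P^-$.
\end{construction}

\begin{prop}\label{prop:cutpair}
Suppose two components of $\G-\{a,b\}$ contain essential vertices. Then $\cD_\G$ has torsion-free covers that are homotopy equivalent but not homeomorphic.
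\end{prop}

\begin{proof}
The vertices $a$ and $b$ are non-adjacent by admissibility, and they are essential or can be replaced by nearest essential vertices along their branches. In particular, every essential vertex being a cut vertex is excluded, and $|\Lambda|\geq3$. Let $U$ be one of the two components, and choose essential vertices $u\in U$ and $u'\notin U\cup\{a,b\}$. Let $r$ rotate $\gamma$ by $a+b$ and fix the other cycles. Since $r$ is homotopic to the identity, $P(r)\simeq P$.

The singular graph of $P$ is a union of cube graphs, so every embedded path of length two in it lies on a $4$-cycle. The only edges changed in $P(r)$ are those with a label $s\in U$ and an endpoint $v\in\gamma$; these now join $v$ to $v+a+b+s$. Consider the singular path with vertices $u'$, $0$, $a+b+u$. No changed edge meets $u'$, and the only changed edge at $a+b+u$ leads to $0$. A second common neighbor of $u'$ and $a+b+u$ would thus express $u'+a+b+u$ as a sum of two basis vectors, which is impossible. So the singular graphs are not isomorphic.
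\end{proof}

\begin{prop}\label{prop:slide}
If a branch slides, then $\cD_\G$ has torsion-free covers that are homotopy equivalent but not homeomorphic.
\end{prop}

\begin{proof}
Let $\beta$ have ends $a,b$ and interior $U$, and let $c\notin\beta$ be adjacent to $a$ and $b$. Choose $x\in U$ and a neighbor $y$ of $a$ outside $\beta\cup\{c\}$. Let $r_1$ exchange the cycles $x+\gamma$ and $y+\gamma$ by translation, and let $r_2$ exchange $x+\gamma$ and $y+c+\gamma$ by translation. Both fix all other cycles. The complexes $P(r_i)$ are connected, since the sheet $c+P_\beta$ meets every component of $P^-$.

Let $\tau$ be the automorphism of $P^+$ that exchanges the sheets $y+P_\beta$ and $y+c+P_\beta$ by translation and fixes the rest. Then $P(r_2)\cong P(r_2\tau)$. On each cycle, $r_2\tau$ and $r_1$ agree or differ by translation by $c$. The cycles $v+\gamma$ and $v+c+\gamma$ cobound an annulus in $P^-$, so $P(r_1)\simeq P(r_2)$.

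In $P(r_1)$, one sheet $S$ of type $\beta$ has both $\gamma$ and $y+\gamma$ among its boundary cycles. In $P(r_2)$, we have instead:
\begin{quote}
$(*)$ Vertices on distinct boundary cycles of a sheet of type $\beta$ differ in a coordinate from $U$, or in both of the coordinates $y$ and $c$.
\end{quote}
In both complexes, the singular edges and the sheets $v+P_J$ of types $J\neq\beta$ are unchanged.

Suppose $y$ is essential, so that $|\Lambda|\geq3$. In $P(r_1)$, the singular edge $\{0,y\}$ has both ends on $S$ but is not contained in $S$. By $(*)$, no singular edge and sheet of $P(r_2)$ are related in this way.

Suppose $y$ is not essential. In $P(r_1)$, the sheet containing the edge $\{0,y\}$ has disconnected intersection with $S$. The long branch containing $y$ is an induced path starting at $a$, so it does not contain $c$. By $(*)$, a sheet of $P(r_2)$ of type $J\neq\beta$ therefore meets at most one boundary cycle of each sheet of type $\beta$. Distinct sheets of type $\beta$ are disjoint. Since subcomplexes $v+P_J$ have connected or empty intersections, so do any two sheets of $P(r_2)$.

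In both cases $P(r_1)$ and $P(r_2)$ are not homeomorphic.
\end{proof}

The third construction uses Stark's idea \cite{stark} of thickening a singular graph to a surface. We replace the explicit choice of graphs by a count.

\begin{prop}\label{prop:count}
Let $A=\{a,b,c\}$ be three essential vertices such that no component of $\G-A$ is adjacent to all three. Then there is $\epsilon>0$ such that, for every large multiple $n$ of $2^{|V|}$, some $n^{\epsilon n}$ torsion-free covers of degree $n$ are homotopy equivalent and pairwise non-homeomorphic.
\end{prop}

\begin{proof}
By admissibility, each component of $\G-A$ is adjacent to exactly two vertices of $A$, and these two are non-adjacent. It follows that $A$ spans at most one edge, since a vertex of $A$ adjacent to the other two would have valence two. So $[W_A,W_A]$ is free of rank $5$ or $3$. It has at least $(m!)^2$ subgroups $Q$ of index $m$: let one generator act as a fixed $m$-cycle and two others act arbitrarily.

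Let $X_Q$ be the cover corresponding to the preimage of $Q\times\{0\}$ under the surjection $W\to W_A\times\Z_2^{V-A}$. It is torsion-free of degree $n=2^{|V|}m$. Put $R_Q=Q\bs\Sigma_A$. Then $X_Q$ is obtained from $R_Q\times\Z_2^{V-A}$ by attaching one complex along $\delta\times\Z_2^{V-A}$ for each non-adjacent pair $s,t\in A$ and each $\{s,t\}$-cycle $\delta$ of $R_Q$. This complex consists of the cells on these vertices whose labels are $s$, $t$, or lie in components of $\G-A$ adjacent to $s$ and $t$. It depends only on the labeled cycle $\delta$.

Attach a collar to $R_Q$ along each such $\delta$. The result is a compact connected surface $S_Q$ that deformation retracts to $R_Q$. The vertices of $R_Q$ are even or odd, according to word length. For $(s,t)=(a,b),(b,c),(c,a)$, orient the cycles and squares labeled $s,t$ so that their $s$-edges run from even to odd vertices. Each edge is then traversed once in each direction, so this orients $S_Q$.

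Suppose $Q$ and $Q'$ have index $m$ and the same multiset of lengths of $\{s,t\}$-cycles for each pair $s,t$. Match their cycles by isomorphisms that preserve labels and parity. These isomorphisms preserve orientation, and $\chi(S_Q)=\chi(S_{Q'})$, so they extend to a homeomorphism $S_Q\to S_{Q'}$. Hence $X_Q\simeq X_{Q'}$. Each multiset is a partition of $8m$, so the $X_Q$ fall into at most $2^{24m}$ homotopy types.

On the other hand, $Q$ is determined by the singular graph of $X_Q$ together with its edge labels and a base vertex. So at most $n|V|^{n|V|}$ subgroups give the same homeomorphism type. Some homotopy type therefore contains at least
\[
(m!)^2\,2^{-24m}\,n^{-1}|V|^{-n|V|}
\]
homeomorphism types. This exceeds $n^{\epsilon n}$ for large $m$ if $\epsilon<2^{1-|V|}$.
\end{proof}

\begin{cor}\label{cor:necessary}
Suppose the torsion-free covers of $\cD_\G$ form a topologically rigid class. Then either $\G$ is a cycle or a $3$-convex generalized $\Theta$-graph, or $\bG$ is $3$-connected and no branch slides.
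\end{cor}

\begin{proof}
No branch slides, by Proposition~\ref{prop:slide}. A generalized $\Theta$-graph that is not $3$-convex has a branch with one interior vertex, and then its other branches slide. Proposition~\ref{prop:count} excludes $|\Lambda|=3$. If $|\Lambda|\geq4$, Proposition~\ref{prop:cutpair} shows that no pair of vertices separates $\bG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K4}]
Suppose $\G$ contains no subdivided $K_4$ and $|\Lambda|\geq3$. A simplicial graph of minimal valence at least three contains a subdivided $K_4$ \cite{dirac}. As $\G$ has no cut vertex, $\bG$ therefore has a vertex $c$ with exactly two neighbors $a,b$. Each component of $\G-\{a,b,c\}$ adjacent to $c$ is the interior of a branch, so Proposition~\ref{prop:count} applies. The remaining assertions follow from Corollary~\ref{cor:necessary} and Lemma~\ref{lem:theta}.
\end{proof}

\section{Topological rigidity forces isomorphisms to be geometric}\label{sec:criterion}

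Until the proof of Theorem~\ref{thm:criterion}, we assume that $\G$ and $\G'$ have at least four essential vertices and no sliding branch.

In a finite cover $X$ of $P$, each hyperplane is two-sided and so defines a class in $H^1(X;\Z)$. An $\{s,t\}$-cycle in $P$ crosses four distinct hyperplanes. Hence an $\{s,t\}$-cycle in $X$ crosses each hyperplane in at most one direction, and its intersection numbers determine the pair $\{s,t\}$. There are at least two non-adjacent pairs of essential vertices, so for each core $R$ of $X$,
\begin{equation}\label{eq:rank}
\text{the restriction } H^1(X;\Z)\to H^1(R;\Z) \text{ has rank at least two.}
\end{equation}

Let $W(i)$ be the intersection of the subgroups of index at most $i$ in $W$, where $i\geq2$. These subgroups lie in $[W,W]$ and are preserved by all endomorphisms of $W$. They are cofinal among finite-index subgroups, and their intersection is trivial.

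\begin{lemma}\label{lem:torelli}
Let $X=W(i)\bs\Sigma$, and let $\sigma\colon R_1\to R_2$ be an isomorphism between cores of $X$. If $\sigma^*(\theta|_{R_2})=\theta|_{R_1}$ for all $\theta\in H^1(X;\Z)$, then $R_1=R_2$ and $\sigma$ is the identity.
\end{lemma}

\begin{proof}
The vertex set of $X$ is $G=W/W(i)$. The retractions $\rho_J$ descend to $G$, so the images $G_J$ of the subgroups $W_J$ satisfy $G_J\cap G_{J'}=G_{J\cap J'}$. This device is borrowed from \cite{minasyan}.

Fix a vertex $v$ of $R_1$ and put $g=v^{-1}\sigma(v)$. Let $s,t\in\Lambda$ be non-adjacent, and let $\delta$ be the $\{s,t\}$-cycle through $v$. Its length is the sum of the absolute values of its intersection numbers with hyperplanes. The cycle $\sigma\delta$ has the same length and intersection numbers, so it crosses exactly the same hyperplanes. It is thus the $\{s,t\}$-cycle through $\sigma(v)$, and it crosses the hyperplanes dual to the $s$-edge and the $t$-edge at $v$. Therefore
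\[
g=g_1d_1=g_2d_2,\qquad g_1\in G_{\lk(s)},\quad g_2\in G_{\lk(t)},\quad d_1,d_2\in G_{\{s,t\}}.
\]
Applying $\rho_{\{s,t\}}$ gives $d_1=d_2$, so $g_1=g_2$. Hence $g\in G_{J(s,t)}$, where $J(s,t)=\{s,t\}\cup(\lk(s)\cap\lk(t))$. To conclude that $g=1$, it suffices to show that no vertex lies in every $J(s,t)$.

Suppose $z$ does. An essential vertex $s\neq z$ that is not adjacent to $z$ must be adjacent to every essential vertex other than $s$ and $z$. Since $|\Lambda-\{z\}|\geq3$ and $\G$ is triangle-free, there is at most one such $s$. The remaining vertices of $\Lambda-\{z\}$ form a set $E$ of pairwise non-adjacent neighbors of $z$. If there is no such $s$, then $|E|\geq3$ and $z$ is essential. In either case, $\Lambda$ spans a complete bipartite graph with $E$ on one side and one or two vertices on the other. Any long branch would then slide, so $V=\Lambda$. But now the vertices of $E$ have valence at most two, a contradiction.
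\end{proof}

Let $H$ have finite index in both $W$ and $W'$, and assume:
\begin{quote}
$(\dagger)$ For each torsion-free subgroup $K$ of finite index in $H$, the spaces $K\bs\Sigma$ and $K\bs\Sigma'$ are homeomorphic.
\end{quote}
The next lemma uses Sylow's theorem in the way it is used for the isomorphism problem for Cayley graphs; compare \cite{babai}.

\begin{lemma}\label{lem:sylow}
Let $L$ have finite index in $H\cap[W,W]\cap[W',W']$, and put $X=L\bs\Sigma$ and $X'=L\bs\Sigma'$. Identify $H^1(X;\Z)$ and $H^1(X';\Z)$ with $M=\operatorname{Hom}(L,\Z)$. For each core $R$ of $X$, there are an isomorphism $u$ from $R$ to a core $R'$ of $X'$ and a nonzero $\lambda\in\Q$ such that
\[
u^*(\theta|_{R'})=\lambda\,\theta|_R\qquad\text{for all }\theta\in M.
\]
\end{lemma}

\begin{proof}
There are finitely many isomorphisms $u$ from $R$ to cores $R'$ of $X'$. Write $A\theta=\theta|_R$ and $B_u\theta=u^*(\theta|_{R'})$. By \eqref{eq:rank}, the linear map $A$ has rank at least two. So if the quadratic map $\theta\mapsto A\theta\wedge B_u\theta$ vanishes identically, then $B_u$ is a rational multiple of $A$.

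Suppose the lemma fails. Then we can choose $\theta\in M$ such that $A\theta\neq0$, and $A\theta\wedge B_u\theta\neq0$ for every $u$ with $B_u\neq0$. Choose a prime $p$, larger than the number of vertices of $X$ and of $X'$, modulo which all these classes remain nonzero.

Consider the $p$-fold cyclic covers of $X$ and $X'$ defined by $\theta$. They are homeomorphic by $(\dagger)$. The preimage $\widetilde R$ of $R$ is connected, so it is isomorphic to a core $\widetilde R'$ of the cover of $X'$. Since $\widetilde R'$ has at least $p$ vertices, it is a connected $p$-fold cover of a core $R'$ of $X'$.

The $1$-skeleton of $\widetilde R$ is a connected simplicial graph of valence less than $p$. An automorphism of order $p$ that fixes a vertex fixes its neighbors, and hence everything. So vertex stabilizers in $\operatorname{Aut}(\widetilde R)$ have order prime to $p$. As $\widetilde R$ has fewer than $p^2$ vertices, $p^2$ does not divide $|\operatorname{Aut}(\widetilde R)|$. Thus the two deck groups are Sylow subgroups, and some isomorphism $\widetilde R\to\widetilde R'$ conjugates one to the other. It descends to an isomorphism $u\colon R\to R'$ for which $B_u\theta$ is a nonzero multiple of $A\theta$ modulo $p$. This contradicts the choice of $\theta$ and $p$.
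\end{proof}

We need two facts about the fundamental group $N$ of a compact special cube complex \cite{hw}, such as a finite cover of $P$. First, $N$ is conjugacy separable: elements that are conjugate in every finite quotient are conjugate \cite[Section 2]{minasyan}. Second, $N$ embeds in a finitely generated right-angled Artin group. So by \cite[Theorem 1.6]{ams}, if $Q\leq N$ and an endomorphism of $Q$ takes every element to a conjugate in $Q$, then it is an inner automorphism. (The theorem is stated for non-abelian $Q$, and the abelian case is trivial.)

\begin{prop}\label{prop:cores}
For each core $C$ of $\Sigma$, there is a unique cubical isomorphism $F_C$ from $C$ to a core of $\Sigma'$ that is equivariant for some finite-index subgroup of $H_C$.
\end{prop}

\begin{proof}
Choose $N=W(j)$ inside $H\cap[W',W']$, and put $Q=N_C$. A conjugate of $\rho_\Lambda$ restricts to a retraction $N\to Q$. Put $L_i=W'(i)$, where $i$ is large enough that $L_i\leq N$.

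\emph{Step 1: equivariance in finite quotients.} Apply Lemma~\ref{lem:sylow} to $L_i$ and the image $R_i$ of $C$. We get an isomorphism $u_i$ from $R_i$ to a core of $L_i\bs\Sigma'$, and a scalar $\lambda$. An element $q\in Q$ acts on both quotients, and induces the same map on $\operatorname{Hom}(L_i,\Z)$ from either side. So $q^{-1}u_iq$ satisfies the conclusion of Lemma~\ref{lem:sylow} with the same $\lambda$. Lemma~\ref{lem:torelli}, applied in $L_i\bs\Sigma'$ to $(q^{-1}u_iq)u_i^{-1}$, shows that $u_iq=qu_i$.

\emph{Step 2: passing to a limit.} By Step 1, $u_i$ descends to a cubical map $Q\bs C\to N\bs\Sigma'$. There are finitely many such maps, so after passing to a subsequence they all agree. Lift this common map to $F\colon C\to\Sigma'$. Then $Fq=\alpha(q)F$ for a homomorphism $\alpha\colon Q\to N$.

A lift of $u_i$ to $C$ is an isomorphism onto a core, and it equals $n_iF$ for some $n_i\in N$. So $F$ is an isomorphism onto a core. Since $u_i$ is equivariant and $N/L_i$ acts freely on vertices,
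\[
n_i\,\alpha(q)\,n_i^{-1}\equiv q \pmod{L_i}\qquad\text{for all }q\in Q.
\]
The $L_i$ are cofinal in $N$. By conjugacy separability, $\alpha(q)$ is conjugate to $q$ in $N$ for every $q\in Q$.

\emph{Step 3: $\alpha$ is a conjugation.} The group $\alpha(Q)$ is finitely generated, and each of its elements fixes a vertex of $\cT$. So it fixes a vertex of $\cT$ \cite[I.6.5]{serre}. The stabilizers in $Q$ of the edges of $\cT$ at $C$ are cyclic and lie in finitely many conjugacy classes. By \eqref{eq:rank}, some $q_0\in Q$ lies in none of them, and so fixes only the vertex $C$. If $\alpha(q_0)=nq_0n^{-1}$, the vertex fixed by $\alpha(Q)$ must be $nC$.

Replacing $F$ by $n^{-1}F$, we may assume $\alpha(Q)\leq Q$. The retraction $N\to Q$ now shows that $\alpha(q)$ is conjugate to $q$ in $Q$. So $\alpha$ is an inner automorphism of $Q$. After one more translation, $F$ is $Q$-equivariant.

\emph{Step 4: uniqueness.} Let $F_1$ and $F_2$ be equivariant for a finite-index subgroup $Q_1\leq Q$. By \eqref{eq:rank}, $Q_1$ is not cyclic, so it fixes only one vertex of $\cT'$. Thus $F_1$ and $F_2$ have the same image $C'$, and $f=F_2F_1^{-1}$ commutes with $Q_1$.

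The group $Q_1$ acts cocompactly on $C'$, so it has finite index in the stabilizer of $C'$ in $W'$. That stabilizer is a retract of $W'$, so $Q_1$ contains $(L_i)_{C'}$ for all large $i$. Then $f$ descends to an automorphism of a core of $L_i\bs\Sigma'$ that acts trivially on first cohomology. By Lemma~\ref{lem:torelli}, $f(v)\in L_iv$ for every vertex $v$ and all large $i$. Hence $f$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly $(3)\Rightarrow(1)\Rightarrow(2)$. Assume (2), and let $H$ have finite index in $W$ and $W'$, where $\G,\G'\in\cW$. Then $(\dagger)$ holds, so $|\Lambda|=|\Lambda'|$. By Corollary~\ref{cor:necessary}, either Lemma~\ref{lem:theta} applies, or both graphs have at least four essential vertices and no sliding branch.

In the second case, consider the maps $F_C\colon C\to C'$ of Proposition~\ref{prop:cores}. Uniqueness gives $hF_Ch^{-1}=F_{hC}$ for $h\in H$. Exchanging the roles of $\G$ and $\G'$ produces the inverse maps, again by uniqueness, so $C\mapsto C'$ is a bijection. Lemma~\ref{lem:extend} extends the $F_C$ to an $H$-equivariant homeomorphism $\Sigma\to\Sigma'$.
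\end{proof}

\subsection{Commensurability classes}

The \emph{double} of $\G$ over a vertex $w$ consists of two copies of $\G-w$ glued along $\lk(w)$; see \cite{dst}. Its group is the index-two subgroup of $W$ generated by the elements $t$ and $wtw$ with $t\neq w$. The double of an admissible graph is admissible. Copies of essential vertices are essential, and copies of equal or non-adjacent vertices are not adjacent.

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Choose non-adjacent essential vertices $v$ and $z$. If every other vertex is adjacent to $v$, then $\G$ is a complete bipartite graph $K_{2,k}$ with $k\geq3$. This graph is itself not rigid, by Proposition~\ref{prop:slide}.

Otherwise, choose $w\neq v,z$ not adjacent to $v$. Let $\G_1$ be the double of $\G$ over $w$. It has vertices $v_1=wvw\neq v$ and $z_1=wzw$. Let $\G'$ be the double of $\G_1$ over $v_1$. Then $W'$ has index four in $W$. The vertices $v$, $z$, $z_1$ and $z_2=v_1z_1v_1$ are essential in $\G'$, and $v,z_1,z_2$ are distinct.

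Conjugation by $w$ is an automorphism $\phi$ of $W'\cap wW'w$. It takes $g=(vz)^2$ to $(v_1z_1)^2=z_2z_1$. If $\phi$ were geometric, there would be a $\phi$-equivariant automorphism of the singular graph of $\Sigma'$. But $z_2z_1$ moves a vertex a distance two in this graph, while $g$ moves every vertex a distance at least four. So $\G'$ is not rigid, by Theorem~\ref{thm:criterion}.
\end{proof}

\section{Topological rigidity is decidable for $3$-convex graphs}\label{sec:3convex}

Throughout this section $\G$ is $3$-convex and $\bG$ is $3$-connected, with maximal valence $\Delta$. No branch slides, every sheet is hyperbolic, and the core $T=\Sigma_\Lambda$ is a tree. A \emph{line} will mean an $\{s,t\}$-line in $T$ whose \emph{type} $\{s,t\}$ is an edge of $\bG$. These are the boundary lines of sheets that lie in $T$. Our analysis of this pattern follows the Whitehead graph methods of Cashen and Macura \cite{cm}.

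A \emph{cut} is a partition of $\partial T$ into two non-empty clopen parts. A line \emph{crosses} the cut if its ends lie in different parts. Each edge of $T$ defines an \emph{edge cut}. A cut is \emph{small} if:
\begin{itemize}
\item at most $\Delta$ lines cross it; and
\item whenever one of its parts is partitioned into two non-empty clopen sets, at least two lines join these sets.
\end{itemize}
A \emph{support} of a cut is a finite subtree $Y$ such that, for each edge leaving $Y$, all ends beyond that edge lie in one part. Supports exist by compactness, and every crossing line meets every support.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[(a)]
\item Every cut is crossed by a line, and a cut is determined by the lines that cross it.
\item Every small cut has a support with at most $2\Delta$ vertices.
\item Smallness is decidable, and edge cuts are small.
\item Let $s\in\Lambda$. Suppose a cut is crossed by one line of each type containing $s$, and by no other line. Then it is an edge cut.
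\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a minimal support, and let $y$ be a vertex of valence $k\leq2$ in $Y$. The labels of the edges leaving $Y$ at $y$ span a connected subgraph $\bG_y$ of $\bG$, which has no cut vertex if $k\leq1$. Color the vertices of $\bG_y$ by the two parts of the cut. Each edge of $\bG_y$ with differently colored ends gives a crossing line that meets $Y$ only in $y$. If $k\leq1$, both colors occur by minimality, so there are at least two such lines.

(a) We have just proved the first assertion. The second follows by applying it to the symmetric difference of two cuts.

(b) Suppose $k=2$ and only one color occurs at $y$. Both components of $Y-y$ contain a leaf of $Y$. So the two edges of $Y$ at $y$ divide the other part of the cut into two non-empty sets, which are joined by at most one line. Hence, for a small cut, each vertex of valence at most two in $Y$ contributes a crossing line. There are at most $\Delta$ such vertices, and so at most $2\Delta$ vertices in all.

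(c) Let $Y$ be any support, and partition one part of the cut into non-empty clopen sets $B_1,B_2$. Enlarge $Y$ minimally to a subtree $Y'$ such that no edge leaving $Y'$ has ends of both $B_1$ and $B_2$ beyond it. A leaf of $Y'$ outside $Y$ gives two lines joining $B_1$ to $B_2$, as above. So only the finitely many partitions with $Y'=Y$ need be tested. For an edge labeled $s$, take $Y$ to be its endpoint on the relevant side. These partitions are then partitions of $\bG-s$, and at least two edges cross each of them.

(d) Let $y$ have valence at most one in a minimal support $Y$. All differently colored edges of $\bG_y$ contain $s$, and $\bG_y-s$ is connected. So $s$ has one color and the rest of $\bG_y$ has the other. If $Y=\{y\}$, the cut is an edge cut. Otherwise two leaves of $Y$ each contribute at least $d-1$ crossing lines, where $d\geq3$ is the valence of $s$ in $\bG$. This is impossible, since $2(d-1)>d$.
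\end{proof}

Let $e=\{s,t\}$ be an edge of $\bG$. The group $\langle st\rangle$ acts on the small cuts crossed by the line $\Sigma_{\{s,t\}}$. The action is free, since $st$ has north--south dynamics on $\partial T$. By Lemma~\ref{lem:cuts}, the number of orbits is a positive integer $\mu(e)$, which is computable and depends only on $\bG$ and $e$.

Suppose a homeomorphism of $\partial T$ permutes the lines, regarded as pairs of ends. Then it permutes the small cuts. Suppose it also conjugates an element of $W_\Lambda$ that translates a line of type $e$ by $d$ to one that translates a line of type $e'$ by $d'$. Counting orbits of small cuts gives
\begin{equation}\label{eq:length}
d\,\mu(e)=d'\mu(e').
\end{equation}

\begin{definition}\label{def:hidden}
The \emph{weight} of a line of type $e$ is the multiset of numbers $(m_\beta-1)/\mu(e)$, where $\beta$ ranges over the branches joining the ends of $e$. A \emph{symmetry} is a homeomorphism of $\partial T$ that permutes the lines and preserves their weights. It is a \emph{hidden symmetry} of $\G$ if it is not induced by an automorphism of $T$.
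\end{definition}

A homeomorphism that permutes the edge cuts preserves their nesting, and so is induced by a unique automorphism of $T$. The symmetries form a group. Thus a hidden symmetry exists exactly when some symmetry takes an edge cut to a cut that is not an edge cut.

In a finite cover of $P$, a sheet of type $\beta$ with total boundary length $d$ has $d$ vertices. Its Euler characteristic is therefore
\begin{equation}\label{eq:euler}
d\,\chi(W_\beta)=-d(m_\beta-1)/4.
\end{equation}

\begin{prop}\label{prop:nohidden}
If $\G$ has no hidden symmetry, then $\G$ is rigid.
\end{prop}

\begin{proof}
Take $\G'=\G$, and let $H$ have finite index in $W$ and $W'$. The group $W$ is hyperbolic, and the identification induces an $H$-equivariant isomorphism of Bowditch's JSJ trees that preserves vertex types \cite{bowditch}. Dani and Thomas \cite[Section 3]{dt} computed the stabilizers of the vertices of Type 3. They are the conjugates of the groups $W_B$, where $B$ is a set of at least four essential vertices, maximal subject to no pair of essential vertices separating two of its elements. Since $\bG$ is $3$-connected, the only such set is $\Lambda$. We obtain an $H$-equivariant bijection $C\mapsto C'$ of cores, which extends to sheets by Lemma~\ref{lem:extend}(a).

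Let $N=H\cap[W,W]\cap[W',W']$. The group $N_C$ acts freely and cocompactly on the trees $C$ and $C'$, so it determines a homeomorphism $\partial C\to\partial C'$. This takes the ends of $C\cap S$ to the ends of $C'\cap S'$ for each adjacent sheet $S$. We identify all cores with $T$ using elements of $W$.

Suppose $S$ and $S'$ have types $\beta$ and $\beta'$, lying over the edges $e$ and $e'$ of $\bG$. Let $d$ and $d'$ be the total boundary lengths of $N_S\bs S$ and $N_S\bs S'$. Summing \eqref{eq:length} over the boundary cycles gives $d\mu(e)=d'\mu(e')$. The two surfaces have the same fundamental group, so \eqref{eq:euler} gives $d(m_\beta-1)=d'(m_{\beta'}-1)$. Hence
\[
(m_\beta-1)/\mu(e)=(m_{\beta'}-1)/\mu(e').
\]
Each map $\partial C\to\partial C'$ is therefore a symmetry. By hypothesis, it is induced by a unique isomorphism $C\to C'$. These isomorphisms form an $H$-equivariant family, and Lemma~\ref{lem:extend}(b) applies.
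\end{proof}

For the converse, we must make a hidden symmetry periodic. We use the invariant-measure method of Bowen \cite{bowen} and Woodhouse \cite{woodhouse}. Let $\Pi$ be the free group $[W_\Lambda,W_\Lambda]$.

\begin{lemma}\label{lem:periodic}
If $\G$ has a hidden symmetry, it has one that conjugates a finite-index subgroup of $\Pi$ to another.
\end{lemma}

\begin{proof}
We first realize the symmetries as the automorphisms of a graph $Z$. The small cuts crossed by a line $\ell$ are partially ordered by inclusion of the parts that contain a chosen end of $\ell$. The vertices of $Z$ are the pairs $(A,\ell)$, where $A$ is a small cut crossed by $\ell$. Each is marked with the weight of $\ell$. An edge of the first kind joins $(A,\ell)$ to $(A,\ell')$. An edge of the second kind joins $(A,\ell)$ to $(A',\ell)$ when no cut lies strictly between $A$ and $A'$ in the order.

If the bounded supports of $A$ and $A'$ are far apart, an edge of $\ell$ midway between them gives an edge cut strictly between $A$ and $A'$. With Lemma~\ref{lem:cuts}, this shows that $Z$ is locally finite and that intervals in the order are finite. So the vertices with a given $\ell$ span a connected subgraph. Since $\bG$ is connected, so is $Z$. The group $\Pi$ acts freely and cocompactly on $Z$, so $Z$ is quasi-isometric to $T$.

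Let $\cG$ be the group of automorphisms of $Z$ that preserve the weights and the kinds of edges. Every symmetry gives an element of $\cG$. Conversely, an element of $\cG$ permutes the lines and the small cuts, which are the components spanned by the edges of each kind. As a quasi-isometry, it induces a homeomorphism of $\partial T$ with the same action on lines. By Lemma~\ref{lem:cuts}(a), the actions on small cuts also agree. So $\cG$ is the group of symmetries.

Let $g_0\in\cG$ take a vertex $z_0$ whose cut is an edge cut to a vertex whose cut is not. Attach a disc to $Z$ along every embedded cycle of length at most $k$, with $k$ so large that the resulting complex $\widehat Z$ is simply connected. Let $\pi\colon\widehat Z\to\Pi\bs\widehat Z$ be the quotient map. Fix a basis of $\Pi$. Let $D$ be the set of translates of a set of orbit representatives of cells by a large ball in $\Pi$.

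Define the \emph{pattern} of $\omega=\Pi g\in\Pi\bs\cG$ to be the map $\pi g|_D$. It is locally constant in $\omega$ and takes finitely many values. Since $\Pi$ is a cocompact lattice in the locally compact group $\cG$, the space $\Pi\bs\cG$ has a finite right-invariant measure that is positive on non-empty open sets. Let $x(p)$ be the measure of the set of $\omega$ with pattern $p$. For a basis element $b$, let $x_b(p,p')$ be the measure of the set of those $\omega$ for which $\omega$ has pattern $p$ and $\omega b$ has pattern $p'$. Then
\[
\sum_{p'}x_b(p,p')=x(p)=\sum_{p'}x_b(p',p).
\]
This system is homogeneous and rational. So it has a solution in non-negative integers with the same support, which we again call $x$.

Take a finite set $E$ with $x(p)$ elements labeled $p$. Let each basis element $b$ act on the right of $E$ by a permutation that sends exactly $x_b(p,p')$ elements labeled $p$ to elements labeled $p'$. Write $p_\eta$ for the label of $\eta\in E$, and choose $\eta$ with $p_\eta=\pi g_0|_D$. Define $q\colon\widehat Z\to\Pi\bs\widehat Z$ by
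\[
q(fz)=p_{\eta f}(z)\qquad(f\in\Pi,\ z\in D).
\]
The definitions for $f$ and $fb$ agree on the overlap, because $p_{\eta f}$ and $p_{\eta fb}$ are the patterns of $\omega$ and $\omega b$ for some $\omega$. The elements $f$ for which $fD$ contains a given cell form a ball in $\Pi$, which is connected in the Cayley graph. So $q$ is well defined.

As $D$ is large, $q$ agrees near each cell with $\pi g$ for some $g\in\cG$. Thus $q$ is a covering map, and it lifts to an element $g\in\cG$ with $gz_0=g_0z_0$. This symmetry is hidden. The stabilizer $Q$ of $\eta$ in $\Pi$ leaves $q$ invariant, so $gQg^{-1}\leq\Pi$. This subgroup has finite index because it acts cocompactly.
\end{proof}

\begin{prop}\label{prop:hidden}
If $\G$ has a hidden symmetry, then $\G$ is not rigid.
\end{prop}

\begin{proof}
Let $g$ be a hidden symmetry such that $Q$ and $Q'=gQg^{-1}$ have finite index in $\Pi$. Put $R=Q\bs T$ and $R'=Q'\bs T$. The lines project to embedded cycles with lengths divisible by four. Conjugation by $g$ gives a homotopy equivalence $R\to R'$ that matches these cycles up to homotopy. Orient matched cycles compatibly.

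Suppose matched cycles have types $e,e'$ and lengths $d,d'$. By \eqref{eq:length} and the equality of weights, there is a bijection $\beta\mapsto\beta'$ from the branches over $e$ to those over $e'$ with $d(m_\beta-1)=d'(m_{\beta'}-1)$.

Put $k=2^{|V|}$. The surface $P_\beta$ has a connected cover with exactly $k$ boundary cycles, each of length $d$. To find one, map $W_\beta$ onto the product of the dihedral group of order $d$ with $\Z_2^{m_\beta}$. The kernel gives a cover with $2^{m_\beta}$ boundary cycles of length $d$, which has positive genus by \eqref{eq:euler}. Then pass to a cyclic cover dual to a non-separating curve.

Take $k$ copies of $R$. For each cycle and each branch $\beta$ over its type, orient such a surface and attach it to the $k$ copies of the cycle by label-preserving isomorphisms. These can be chosen to preserve orientation, since a labeled cycle has a label-preserving reflection. The result is a torsion-free cover $X$. Build $X'$ from $R'$ in the same way.

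Corresponding surfaces have the same number of boundary cycles and, by \eqref{eq:euler}, the same Euler characteristic. So the homotopy equivalences $R\to R'$ extend to a homotopy equivalence $X\to X'$. The induced isomorphism restricts to conjugation by $g$ on $Q$. If it were geometric, some automorphism of $T$ would induce the same map $Q\to Q'$. That automorphism would agree with $g$ on the attracting fixed points of elements of $Q$, which are dense in $\partial T$. This is impossible, as $g$ is hidden. By Theorem~\ref{thm:criterion}, $\G$ is not rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3convex}]
The characterization follows from Corollary~\ref{cor:necessary} and Propositions~\ref{prop:nohidden} and~\ref{prop:hidden}.

To decide it, first test whether $\bG$ is $3$-connected. If so, the marked graph $Z$ and the action of $\Pi$ on it are computable, by Lemma~\ref{lem:cuts}. We run two searches in parallel.

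The first looks for a radius $r$ such that no marked isomorphism between $r$-balls in $Z$ takes a center whose cut is an edge cut to a center whose cut is not. Up to the action of $\Pi$, there are finitely many centers of each kind. By K\H{o}nig's lemma, this search halts exactly when there is no hidden symmetry.

The second enumerates isomorphisms between finite-index subgroups of $\Pi$, together with images for a set of orbit representatives of vertices of $Z$. It tests whether the resulting equivariant map lies in $\cG$ and takes some edge cut to a cut that is not an edge cut. Each test is finite. By Lemma~\ref{lem:periodic}, this search halts exactly when there is a hidden symmetry.

Finally, suppose that
\[
(m_\beta-1)\,\mu(e')\neq(m_{\beta'}-1)\,\mu(e)
\]
whenever the branches $\beta$ and $\beta'$ lie over distinct edges $e$ and $e'$. This excludes finitely many affine hyperplanes. Lines of distinct types now have distinct weights, so every symmetry preserves types. By Lemma~\ref{lem:cuts}(d), it takes edge cuts to edge cuts. Hence there is no hidden symmetry.
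\end{proof}

The exceptional branch lengths do occur. Apply the proof of Theorem~\ref{thm:comm} to a $3$-convex subdivision of $K_4$, choosing $w$ essential. The resulting graph $\G'$ is $3$-convex and not rigid, and $\bG{}'$ is a $3$-connected cubic graph on ten vertices. By Theorem~\ref{thm:3convex}, a generic subdivision of the same cubic graph is rigid. Thus, even among $3$-convex graphs, rigidity is not determined by the homeomorphism type of the defining graph.

\end{document}
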